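\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\title{Secant lines of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the variety of secant lines of a projective toric variety, with no assumption on the singularities, the equivariant embedding, or the characteristic.
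(1) We give exact combinatorial formulas for its dimension and its tropicalization, and for the number of apparent double points.
(2) We prove that Draisma's tropical lower bound for the dimension is attained by every unimodular configuration. This extends Bernstein's theorem on matrices of rank two.
(3) We construct toric varieties whose secant defect jumps by prescribed amounts at prescribed primes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We work over an algebraically closed field $\kk$ of characteristic $p\geq0$. The \emph{secant variety} $\Sec X$ of a variety $X\subset\PP^N$ of dimension $n\geq1$ is the closure of the union of the lines through two distinct points of $X$. Its dimension is at most $2n+1$, and the difference
\[
\delta(X):=2n+1-\dim\Sec X
\]
is the \emph{secant defect} of $X$.

Our subject is the problem of reading off the dimension and the degree of $\Sec X$ from the lattice points which define a toric variety $X$. Cox and Sidman \cite{CS} solved it for smooth toric varieties embedded by complete linear systems. For monomial curves, Ranestad \cite{Ran} found the degree, and Cueto and Lin \cite{CL} found the tropicalization. Bernstein's theorem on matrices of rank two \cite{Ber} gives the dimension for all coordinate projections of $\PP^a\times\PP^b$; see \cite{CLY} for symmetric matrices. For general toric varieties there are lower bounds, due to Sturmfels and Sullivant \cite{SS} and to Draisma \cite{Dra} (see also \cite{LMR}, \cite{Pos}). The corresponding problem for the dual variety was solved in general by Dickenstein, Feichtner and Sturmfels \cite{DFS}. As far as we know, no formula of the same generality has been available for the secant variety.

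\vspace{2mm}
Fix a free abelian group $M$ of rank $d=n+1$ and a finite set $A$ of generators of $M$. We always assume that some homomorphism $M\to\Z$ takes the value $1$ on all of $A$. Write $t^u$ for the character of $T=\Hom(M,\kk^\times)$ given by $u\in M$. The points $[t^a]_{a\in A}$ with $t\in T$ are dense in an $n$-dimensional projective variety $X_A$, and every equivariantly embedded projective toric variety has this form up to projective equivalence \cite[Ch.~5]{GKZ}. The affine cone $Y_A\subset\kk^A$ over $\Sec X_A$ is parametrized by
\begin{equation}\label{eq:phi}
\varphi:T\times T\to Y_A,\qquad (x,y)\mapsto(x^a-y^a)_{a\in A}.
\end{equation}

For $c\in\Q^\times$, let $q(c)$ be the $p$-part of $c$. Thus $q(c)=p^{\operatorname{ord}_p(c)}$ if $p>0$, and $q(c)=1$ if $p=0$.

A \emph{frame} of $A$ is a pair $(B,\zeta)$ of the following kind. First, $B=(b_1,\dots,b_r)$ is a linearly independent sequence in $A$, where $0\leq r\leq d$. Second, $\zeta$ is a homomorphism from $\Lambda_B:=M\cap\Q B$ to $\kk^\times$ with $\zeta(b_j)=1$ for all $j$. There are only finitely many frames. We set
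\[
A_\zeta:=\{a\in A\cap\Lambda_B\mid\zeta(a)=1\},\qquad
\Lambda_B^\perp:=\Hom(M/\Lambda_B,\R),
\]
and expand each $a\in A_\zeta$ as $a=\sum_jc_j(a)b_j$ with $c_j(a)\in\Q$. For $w\in\Lambda_B^\perp$ and $h\in\R_{\geq0}^r$, we define a function on $A$ by
\begin{equation}\label{eq:nu}
\nu_{w,h}(a):=
\begin{cases}
\min\{q(c_j(a))\,h_j\mid c_j(a)\neq0\}&\text{if }a\in A_\zeta,\\
\min\{0,w(a)\}&\text{otherwise.}
\end{cases}
\end{equation}
We call $w\in\Lambda_B^\perp$ a \emph{cut} if it has no zero on $A\setminus\Lambda_B$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\Q^r$. Given a cut $w$, we attach to each $a\in A$ the following vector of $(M/\Lambda_B)_\Q\oplus\Q^r$:
\begin{equation}\label{eq:rho}
\rho(a):=
\begin{cases}
a\bmod\Lambda_B&\text{if }w(a)<0,\\
q(c_j(a))\,\varepsilon_j&\text{if $a\in A_\zeta$, where $j$ is the last index with $c_j(a)\neq0$},\\
0&\text{otherwise.}
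\end{cases}
\end{equation}
Let $\rk(B,\zeta,w)$ be the rank of the family of vectors $(a,\rho(a))$, $a\in A$. Only the signs of $w$ on $A$ matter here.

\begin{thm}\label{thm:main}
For every $A$ and in every characteristic, the following hold.
\begin{enumerate}
\item We have
\[
\dim\Sec X_A=\max\rk(B,\zeta,w)-1,
\]
where the maximum is taken over all frames $(B,\zeta)$ and their cuts $w$.
\item The tropicalization of the cone over $\Sec X_A$ is
\[
\Trop(Y_A)=\bigcup_{(B,\zeta)}
\bigl\{\,\xi|_A+\nu_{w,h}\bigm|\xi\in\Hom(M,\R),\ w\in\Lambda_B^\perp,\ h\in\R^r_{\geq0}\,\bigr\}.
\]
\end{enumerate}
\end{thm}

Applied to the subsets of $A$, part (1) determines the algebraic matroid of $\Sec X_A$ (see \cite{MST} for such matroids). For instance, it decides which sets of entries of a general tensor of rank two, of any order and format, are algebraically independent.

The empty frame accounts for what was known. Its contribution to (2) consists of the minima of two linear functions, which form Develin's tropical secant variety \cite{Dev}. Thus (2) settles, for secant lines of toric varieties, the relation between this set and the tropicalization, which was left open in \cite[\S1]{Dra}. The contribution of the empty frame to (1) is Draisma's bound
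\begin{equation}\label{eq:draisma}
\dim\Sec X_A\geq\max_w\bigl(\rk\{a\in A\mid w(a)>0\}+\rk\{a\in A\mid w(a)<0\}\bigr)-1,
\end{equation}
where $w\in\Hom(M,\R)$ has no zero on $A$. The other frames are needed already for surfaces.

\begin{ex}\label{ex:intro}
Let $A\subset\Z^3$ consist of the vectors $(1,i,j)$ with $(i,j)$ among
\[
(0,4),\ (2,0),\ (0,0),\qquad(1,0),\ (1,2),\ (0,1).
\]
These are the vertices of a triangle together with one point inside each edge. If a line separates them into two triples, then one triple lies on an edge. Hence \eqref{eq:draisma} gives only $\dim\Sec X_A\geq4$.

Let $B$ consist of the three vertices, in the order shown. If $p\neq2$, take $\zeta(l,i,j)=(-1)^{i+j}$. Then $\rho$ vanishes on the last three points, which are linearly independent in $\Z^3$, and so $\rk(B,\zeta,0)=6$. If $p=2$, then $\zeta$ is trivial, and $\rho$ takes the values $\varepsilon_3/2,\varepsilon_2/2,\varepsilon_3/4$ on the last three points. Subtracting $\sum_jc_j(a)\varepsilon_j$ from these values leaves the independent vectors $-\varepsilon_2/2$, $-\varepsilon_1/2$, $-\varepsilon_1/4-\varepsilon_3/2$. The rank is again $6$. Thus $\Sec X_A=\PP^5$ for all $p$.
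\end{ex}

On the other hand, Theorem~\ref{thm:main} shows that the failure of equality in \eqref{eq:draisma} always has an arithmetic cause. By a \emph{minor} of $A$ we mean the determinant of $d$ linearly independent elements of $A$ with respect to a basis of $M$. If all minors are $\pm1$, then $A$ is called \emph{unimodular}.

\begin{cor}\label{cor:unimodular}
Equality holds in \eqref{eq:draisma} if $A$ is unimodular. It also holds if $p>0$ and every minor of $A$ is a power of $p$ up to sign.
\end{cor}

For subsets of a product of two simplices, this is Bernstein's theorem on rectangular matrices (see Remark~\ref{rem:bernstein}).

\vspace{2mm}
We turn to the degree. Set
\[
\mu(X_A):=\tfrac12\deg\varphi\cdot\deg\Sec X_A
\]
if $\delta(X_A)=0$, and $\mu(X_A):=0$ otherwise. This is the \emph{number of apparent double points}, the invariant which the double point formula computes for smooth varieties. It equals $\deg\Sec X_A$ when $\deg\varphi=2$.

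Fix a total order on $A$, and a vector $\omega\in\R^A$ whose coordinates are linearly independent over $\Q$. An \emph{$\omega$-cell} consists of a frame $(B,\zeta)$ and a point $(\xi,w,h)\in\Hom(M,\R)\times\Lambda_B^\perp\times\R_{>0}^r$ such that
\begin{itemize}
\item[(i)] $\xi(a)+\nu_{w,h}(a)\geq\omega_a$ for all $a\in A$, and the set $I$ where equality holds has exactly $2d$ elements;
\item[(ii)] $b_1<\dots<b_r$, and $b_j$ is the least $a\in A_\zeta$ with $\nu_{w,h}(a)\in\Q h_j$.
\end{itemize}
Bases of $M$ and $M/\Lambda_B$ give $2d$ coordinates for $(\xi,w,h)$. By (i), these are linearly independent over $\Q$. Hence $(\xi,w,h)\mapsto(\xi(a)+\nu_{w,h}(a))_{a\in I}$ is an invertible linear map near the given point. If $D$ is its determinant, the \emph{weight} of the cell is $q([\Lambda_B:\Z B])\cdot|D|$. All cells are found by solving finitely many square systems of linear equations.

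\begin{thm}\label{thm:degree}
The weights of the $\omega$-cells are positive integers, and their sum is $2\mu(X_A)$.
\end{thm}

The cells with $B=\emptyset$ are the ordered pairs of disjoint maximal simplices in the regular triangulation given by $\omega$. Such pairs underlie the lower bounds of \cite{SS} and \cite{Pos}, and Theorem~\ref{thm:degree} supplies all the remaining terms.

Finally, the characteristic really enters Theorem~\ref{thm:main}. Let $\delta_p(A)$ denote the secant defect of $X_A$ in characteristic $p$.

\begin{thm}\label{thm:char}
We have $\delta_p(A)\geq\delta_0(A)$ for every prime $p$, with equality if $p$ divides no minor of $A$. Conversely, let $(g_p)_p$ be non-negative integers indexed by the primes, almost all of them zero. Then there is an $A$ with $\delta_0(A)=0$ and $\delta_p(A)=g_p$ for every prime $p$.
\end{thm}

The proofs rest on a description of the valuations attached to the arrangement of the subtori $\{t^a=1\}\subset T$. A frame singles out a component of an intersection of these subtori, as in the theory of toric arrangements \cite{DP}. Cueto and Lin \cite{CL} treated this arrangement for $d=2$ over $\mathbb{C}$ by explicit blow-ups, and the characters $\zeta$ appear in their work as arithmetic progressions. We use that the coordinates of $\varphi$ are binomials, and we make no claim about higher secant varieties.

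Section~\ref{sec:prelim} contains two general lemmas on valuations. Theorems~\ref{thm:main} and \ref{thm:degree} are proved in Section~\ref{sec:structure}. Section~\ref{sec:defect} derives Corollary~\ref{cor:unimodular} and a criterion for $\delta(X_A)=0$. The examples for Theorem~\ref{thm:char} are built in Section~\ref{sec:char}.

\section{Preliminary on valuations}\label{sec:prelim}

All valuations are trivial on $\kk$. The value group $\Gamma_v$ of a valuation $v$ may be any ordered abelian group, and $v$ is \emph{real} if $\Gamma_v\subset\R$. We call values \emph{independent} if they are linearly independent in $\Gamma_v\otimes\Q$. The following facts will be used; see \cite{EP} for the general theory.

\begin{itemize}
\item[(V1)] Elements with independent values are algebraically independent over $\kk$. Conversely, independent real values for algebraically independent elements determine a unique valuation of the field they generate. These values generate its value group, and its residue field is $\kk$. A valuation extends to every finite extension, and $\Gamma_v\otimes\Q$ does not change. A real valuation has a real extension to every finitely generated extension.

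\item[(V2)] Let $g,g'\neq1$ have residue $1$. Then $v(1-g^m)=q(m)\,v(1-g)$ for every integer $m\neq0$. If $v(1-g)<v(1-g')$, then $v(1-gg')=v(1-g)$.

\item[(V3)] Let $E/F$ be finite and let $v$ be a valuation of $F$. If the extensions of $v$ to $E$ have ramification indices $e_i$ and residue degrees $f_i$, then $\sum e_if_i\leq[E:F]$. Equality holds if $F$ is finitely generated over $\kk$ and the residue field $\overline F$ satisfies
\[
\dim_\Q(\Gamma_v\otimes\Q)+\operatorname{trdeg}_\kk\overline F=\operatorname{trdeg}_\kk F.
\]
The last statement is the generalized stability theorem \cite[Theorem~1.1]{Kuh}.

\item[(V4)] Let $F/\kk$ be finitely generated and let $g_1,\dots,g_m\in F^\times$. The vectors $(v(g_i))_i\in\R^m$, where $v$ runs over the real valuations of $F$, form a finite union of rational polyhedral cones, each of dimension $\operatorname{trdeg}_\kk\kk(g_1,\dots,g_m)$ \cite[Theorem~A]{BG}. For the coordinate functions on a variety $Y\subset\kk^m$, this set is $\Trop(Y)$.
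\end{itemize}

For a free abelian group $L$ of finite rank, let $\kk(L)$ be the fraction field of its group ring. A \emph{term} is a monomial multiplied by an element of $\kk^\times$. Let $G(L)\subset\kk(L)^\times$ be the subgroup generated by the terms and by the elements $1-g$ for terms $g\neq1$. A valuation $v$ of $\kk(L)$ induces a homomorphism of exterior algebras
\[
v:\textstyle\bigwedge(G(L)\otimes\Q)\to\bigwedge(\Gamma_v\otimes\Q).
\]
We write $\gamma\gg\gamma'$ if $\gamma$ exceeds every integer multiple of $\gamma'$. We call $v$ \emph{separated} if any two positive values $\gamma,\gamma'$ of the form $v(1-g)$, with $g\neq1$ a term, satisfy $\gamma\in\Q\gamma'$ or $\gamma\gg\gamma'$ or $\gamma'\gg\gamma$.

The next lemma says that separated valuations detect algebraic independence in $G(L)$. Its proof adapts Milnor's computation of the $K$-groups of a rational function field \cite[\S2]{Mil}.

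\begin{lem}\label{lem:separated}
Let $\alpha\in\bigwedge(G(L)\otimes\Q)$. If $v(\alpha)\neq0$ for some valuation $v$ of $\kk(L)$, then the same holds for some separated valuation.
\end{lem}

\begin{proof}
We use induction on the rank of $L$. In rank zero the only valuation is trivial, and it is separated. Otherwise write $L=L'\oplus\Z$, so that $\kk(L)=\kk(L')(s)$. We may replace $L'$ by $\frac1mL'$, because $v$ extends and restrictions of separated valuations are separated. For suitable $m$, the binomials occurring in $\alpha$ then split into linear factors in $s$. So $\alpha$ can be expressed by elements of $G(L')$ and elements $s-c$, where $c$ runs over a finite set $C$ consisting of $0$ and of terms of $\kk(L')$.

Let $c,c'\in C$ be distinct. Then $c-c'\in G(L')$, and every valuation takes the same value on two of $s-c$, $s-c'$, $c-c'$. Hence every valuation annihilates
\[
\frac{s-c}{c-c'}\wedge\frac{s-c'}{c-c'}.
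\]
Modulo this element, $(s-c)\wedge(s-c')$ is a sum of products with at most one factor involving $s$. Repeating this reduction, we may assume that
\[
\alpha=\beta_\infty+\sum_{c\in C}(s-c)\wedge\beta_c,
\qquad\beta_\infty,\beta_c\in\textstyle\bigwedge(G(L')\otimes\Q).
\]
Since $v(\alpha)\neq0$, we have $v(\beta_c)\neq0$ for some $c\in C\cup\{\infty\}$. By induction, $v'(\beta_c)\neq0$ for a separated valuation $v'$ of $\kk(L')$.

Put $\pi=s-c$ if $c\neq\infty$, and $\pi=1/s$ if $c=\infty$. If the Laurent expansion of $f\in\kk(L)^\times$ begins with $f_0\pi^i$, where $f_0\in\kk(L')^\times$, set $v''(f):=(i,v'(f_0))$. This is a valuation with values in $\Z\times\Gamma_{v'}$, ordered lexicographically. Let $\varepsilon=(1,0)$. If $c\neq\infty$, then $v''(\alpha)$ is the sum of $\varepsilon\wedge v'(\beta_c)$ and an element of $\bigwedge(\Gamma_{v'}\otimes\Q)$. If $c=\infty$, then $v''(\alpha)$ is the sum of $v'(\beta_\infty)$ and an element divisible by $\varepsilon$. In both cases $v''(\alpha)\neq0$.

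It remains to see that $v''$ is separated. Let $g=g's^i\neq1$ be a term with $g'\in\kk(L')$ and $v''(1-g)>0$. If $c\in\{0,\infty\}$, then $i=0$, and $v''(1-g)=(0,v'(1-g'))$. Suppose that $c$ is a term. If $g'c^i\neq1$, then $v''(1-g)=(0,v'(1-g'c^i))$. If $g'c^i=1$, then $g=(s/c)^i$, and $v''(1-g)=q(i)\,v''(1-s/c)$ by (V2). The values of the last kind are proportional to each other, and their first coordinate is positive. Since $v'$ is separated, so is $v''$.
\end{proof}

The second lemma is a version, in terms of valuations, of the ray-shooting formula \cite[Theorem~2.2]{DFS} combined with the push-forward formula of \cite{ST}. We give a proof which covers inseparable extensions.

\begin{lem}\label{lem:degree}
Let $Y\subset\kk^A$ be an irreducible closed cone of dimension $m$ whose coordinate functions $f_a$ are nonzero, and let $K$ be a finite extension of $\kk(Y)$. Let $\omega\in\R^A$ have independent coordinates. Let $\mathcal V$ be the set of real valuations $v$ of $K$ such that $v(f_a)\geq\omega_a$ for all $a$, with equality on a set $I(v)$ of exactly $m$ elements. Then
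\[
[K:\kk(Y)]\cdot\deg Y=\sum_{v\in\mathcal V}\Bigl[\Gamma_v:\bigoplus_{a\in I(v)}\Z\omega_a\Bigr].
\]
\end{lem}

\begin{proof}
Let $F=\kk(\tau_a\mid a\in A)$ be a field of rational functions, valued so that $\tau_a$ has value $\omega_a$. Choose a matrix $(c_{ja})_{1\leq j\leq m,\,a\in A}$ over $\kk$ in which any $m$ columns are independent, and put $g_j:=\sum_ac_{ja}f_a/\tau_a$.

Let $z\neq0$ be a point of $Y$ over a valued extension field of $F$. Let $I$ be the set of $a$ for which the value of $z_a/\tau_a$ is minimal, and fix $b\in I$. The ratios $z_a/z_b$ with $a\in I\setminus\{b\}$ have the independent values $\omega_a-\omega_b$. They are therefore algebraically independent over $\kk$, and $\#I\leq m$ since $Y$ is a cone of dimension $m$. By the choice of $(c_{ja})$, the leading terms cannot cancel in all the $g_j(z)$, that is,
\begin{equation}\label{eq:nocancel}
\min_jv(g_j(z))=\min_av(z_a/\tau_a).
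\end{equation}
In particular, the linear forms $g_j$ have no common zero on $Y\setminus\{0\}$ over an algebraic closure of $F$. So they define a finite map of degree $\deg Y$ onto affine $m$-space. For $K':=K(\tau_a\mid a\in A)$ and $F':=F(g_1,\dots,g_m)$, this gives
\[
[K':F']=[K:\kk(Y)]\cdot\deg Y.
\]

Let $v_0$ be the Gauss valuation of $F'$: it extends the valuation of $F$, and the $g_j$ have value $0$ and algebraically independent residues $\bar g_j$. Its value group is $\bigoplus_{a\in A}\Z\omega_a$ and its residue field is $\kk(\bar g_1,\dots,\bar g_m)$. Hence equality holds in (V3) for $K'/F'$.

Let $v'$ extend $v_0$ to $K'$, and put $\theta_a=f_a/\tau_a$. By \eqref{eq:nocancel}, we have $v'(\theta_a)\geq0$ for all $a$, with equality on a set $I$ of at most $m$ elements. The $\bar g_j$ are linear combinations of the residues $\bar\theta_a$, $a\in I$. Therefore $\#I=m$, these residues are algebraically independent, and $v'|_K\in\mathcal V$.

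Conversely, let $v\in\mathcal V$ and $I=I(v)$. By (V1), $K$ is finite over $\kk(f_a\mid a\in I)$, the group $\Gamma_v$ lies in $\bigoplus_{a\in I}\Q\omega_a$, and $v$ has residue field $\kk$. The field $K'$ is generated over $K$ by the algebraically independent elements $\theta_a$ ($a\in I$) and $\tau_a$ ($a\notin I$). Hence $v$ has exactly one extension $v'$ for which $v'(\tau_a)=\omega_a$ for all $a$ and the $\bar\theta_a$, $a\in I$, are algebraically independent. This $v'$ extends $v_0$. Its value group is $\Gamma_v\oplus\bigoplus_{a\notin I}\Z\omega_a$, and its residue field is $\kk(\bar\theta_a\mid a\in I)=\kk(\bar g_1,\dots,\bar g_m)$.

Thus the extensions of $v_0$ correspond bijectively to the elements of $\mathcal V$. Their residue degrees are $1$, and their ramification indices are the indices in the statement.
\end{proof}

\section{Structure of secant varieties}\label{sec:structure}

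We substitute $y=xt$ in \eqref{eq:phi}. The function field $K=\kk(M\oplus M)$ of $T\times T$ is generated by the monomials $x^u$ and $t^u$, and the subfield $\kk(Y_A)$ is generated by
\[
f_a:=x^a(1-t^a)\qquad(a\in A).
\]

\begin{defn}\label{def:adapted}
Let $v$ be a valuation of $K$, and put $\xi(u)=v(x^u)$ and $w(u)=v(t^u)$ for $u\in M$.
\begin{enumerate}
\item We call $v$ \emph{full} if $\xi(M)$, $w(M)$ and the values $v(1-t^a)$, $a\in A$, span a $\Q$-vector space of dimension $2d$.
\item Let $(B,\zeta)$ be a frame and put $h_j=v(1-t^{b_j})$. We call $v$ \emph{adapted} to $(B,\zeta)$ if $\ker w=\Lambda_B$, if $t^u$ has residue $\zeta(u)$ for every $u\in\Lambda_B$, and if the $2d$ coordinates of $(\xi,w,h)$ are independent. In this case all $h_j$ are positive, and we call $(\xi,w,h)$ the \emph{parameters} of $v$.
\end{enumerate}
\end{defn}

Formula \eqref{eq:nu} makes sense for $w$ and $h$ with values in the ordered vector space $\Gamma_v\otimes\Q$.

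\begin{lem}\label{lem:values}
Let $v$ be a valuation of $K$.
\begin{itemize}
\item[(a)] If $v$ is full, then it is adapted to some frame.
\item[(b)] If $v$ is adapted to a frame, then $v(f_a)=\xi(a)+\nu_{w,h}(a)$ for all $a\in A$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The subgroup $\Lambda=\ker w$ is saturated; let $r$ be its rank. The span $W$ of $\xi(M)$ and $w(M)$ has dimension at most $2d-r$. If $a\notin\Lambda$, then $v(1-t^a)=\min\{0,w(a)\}\in W$. Since $v$ is full, we can choose $b_1,\dots,b_s\in A\cap\Lambda$, where $s=2d-\dim W\geq r$, such that the values $h_j=v(1-t^{b_j})$ are independent modulo $W$. By (V1), the $t^{b_j}$ are algebraically independent, so the $b_j$ are linearly independent. Hence $s=r$ and $\Lambda=\Lambda_B$, and the coordinates of $(\xi,w,h)$ are independent.

Each $h_j$ is non-negative and nonzero, so $t^{b_j}$ has residue $1$. As $\Z B$ has finite index in $\Lambda_B$, the residue $\zeta(u)$ of $t^u$ is a root of unity for every $u\in\Lambda_B$. It therefore lies in $\kk^\times$, and $v$ is adapted to $(B,\zeta)$.

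(b) If $a\notin A_\zeta$, then $t^a$ either is not a unit or has residue different from $1$. In both cases $v(1-t^a)=\min\{0,w(a)\}$. If $a\in A_\zeta$, choose an integer $m>0$ such that all $m_j=mc_j(a)$ are integers. The values $q(m_j)h_j$ with $m_j\neq0$ are distinct, so (V2) gives
\[
q(m)\,v(1-t^a)=v\Bigl(1-\prod_jt^{m_jb_j}\Bigr)=\min_{m_j\neq0}q(m_j)h_j.
\]
Dividing by $q(m)$, we obtain \eqref{eq:nu}.
\end{proof}

\begin{lem}\label{lem:existence}
Let $(B,\zeta)$ be a frame, and let $(\xi,w,h)\in\Hom(M,\R)\times\Lambda_B^\perp\times\R_{>0}^r$ have independent coordinates. Then exactly one real valuation $v$ of $K$ is adapted to $(B,\zeta)$ with these parameters. The group $\Gamma_0$ generated by the coordinates has index $q([\Lambda_B:\Z B])$ in $\Gamma_v$.
\end{lem}

\begin{proof}
Choose a splitting $M=M'\oplus\Lambda_B$. For a lattice $\Lambda$ with $\Z B\subset\Lambda\subset\Q B$, put $K_\Lambda:=\kk(M\oplus M'\oplus\Lambda)$, so that $K_{\Lambda_B}=K$. The field $K_{\Z B}$ is generated by $2d$ algebraically independent elements: the $x^u$ for $u$ in a basis of $M$, the $t^u$ for $u$ in a basis of $M'$, and the $1-t^{b_j}$. By (V1), the parameters determine a unique valuation $v_0$ of $K_{\Z B}$, and its value group is $\Gamma_0$.

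Write $[\Lambda_B:\Z B]=Q\ell$ with $Q=q([\Lambda_B:\Z B])$. Let $\Lambda_1/\Z B$ be the subgroup of order $Q$ in $\Lambda_B/\Z B$. The extensions
\[
K_{\Z B}\subset K_{\Lambda_1}\subset K_{Q^{-1}\Z B}
\]
are purely inseparable, so $v_0$ extends uniquely to them. The last field has degree $Q^r$ over the first, and it contains the elements $1-t^{b_j/Q}$ of value $h_j/Q$. Thus its ramification index equals its degree. The same then holds for both steps of the tower. In particular, the extension $v_1$ of $v_0$ to $K_{\Lambda_1}$ has ramification index $Q$.

The extension $K/K_{\Lambda_1}$ is Galois of degree $\ell$. Its group is
\[
\Hom(\Lambda_B/\Lambda_1,\kk^\times)=\Hom(\Lambda_B/\Z B,\kk^\times),
\]
where $\chi$ acts by $t^u\mapsto\chi(u)t^u$ for $u\in\Lambda_B$. The group permutes the extensions of $v_1$ transitively. For each extension, the residues of the $t^u$ define a character of $\Lambda_B/\Z B$, and composing the extension with $\chi$ multiplies this character by $\chi$. Hence there are exactly $\ell$ extensions, one for each character. By the inequality in (V3), each has ramification index $1$ over $v_1$.
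\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Let $v$ be adapted to $(B,\zeta)$ with parameters $(\xi,w,h)$, and let $w_0$ be a cut with the same signs as $w$ on $A$. Suppose that, for each $a\in A_\zeta$, the minimum in \eqref{eq:nu} is attained at the last index $j$ with $c_j(a)\neq0$. The parameters define an injective linear map
\[
M_\Q\oplus(M/\Lambda_B)_\Q\oplus\Q^r\to\Gamma_v\otimes\Q,
\]
which sends $(a,\rho(a))$ to $v(f_a)$ by Lemma~\ref{lem:values}(b). Therefore
\begin{equation}\label{eq:rank}
\rk(B,\zeta,w_0)=\dim_\Q\sum_{a\in A}\Q\,v(f_a).
\end{equation}

Now let a frame and a cut $w_0$ be given. Choose real parameters with independent coordinates such that $w$ is close to $w_0$ and all ratios $h_j/h_{j+1}$ are large. Lemma~\ref{lem:existence} gives a valuation to which \eqref{eq:rank} applies. By (V1), we get $\rk(B,\zeta,w_0)\leq\dim Y_A$.

To see that equality occurs, choose $I\subset A$ such that the $f_a$, $a\in I$, form a transcendence basis of $\kk(Y_A)$. Complete them by monomials in $x$ and $t$ to a transcendence basis of $K$, and let $\alpha$ be the wedge product of these $2d$ elements of $G(M\oplus M)$. By (V1), some valuation of $K$ does not annihilate $\alpha$. By Lemma~\ref{lem:separated}, there is a separated valuation $v$ with $v(\alpha)\neq0$. Then $v$ is full, and the values $v(f_a)$, $a\in I$, are independent.

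By Lemma~\ref{lem:values}(a), $v$ is adapted to a frame $(B,\zeta)$. No two of the $h_j$ are proportional, so we can reorder $B$ so that $h_1\gg\dots\gg h_r$. The minima in \eqref{eq:nu} are then attained at the last possible index. Moreover, $w$ is positive on the vectors $\operatorname{sign}(w(a))\,a\in M/\Lambda_B$, $a\in A\setminus\Lambda_B$, so their convex hull does not contain the origin. Hence there is a real cut $w_0$ with the same signs as $w$. Now \eqref{eq:rank} gives $\rk(B,\zeta,w_0)\geq\#I=\dim Y_A$. Since $\dim Y_A=\dim\Sec X_A+1$, this proves (1).

\vspace{1ex}
(2) Both sides are finite unions of polyhedral cones, and hence closed. The parameters with independent coordinates are dense among all parameters. So Lemmas~\ref{lem:existence} and \ref{lem:values}(b) show that the right hand side is contained in $\Trop(Y_A)$.

For the other inclusion, apply (V4) to the elements $x^a,t^a,1-t^a$ of $K$, where $a\in A$. We obtain a finite union $\Sigma$ of rational cones of dimension $2d$, which maps linearly onto $\Trop(Y_A)$. In each of these cones, the points lying in no rational subspace of smaller dimension are dense, and they come from full valuations. By Lemma~\ref{lem:values}, their images lie in the right hand side. Hence so does the whole image of $\Sigma$.
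\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $\mathcal V$ be the set of real valuations of $K$ with $v(f_a)\geq\omega_a$ for all $a$, and with equality for exactly $2d$ elements. By Lemmas~\ref{lem:existence} and \ref{lem:values}(b), every $\omega$-cell determines an element of $\mathcal V$. We claim that this map is bijective.

Let $v\in\mathcal V$. It is full, and so it is adapted to a frame $(B,\zeta)$. The data $\xi$, $w$, $\Lambda_B$ and $\zeta$ depend only on $v$. Partition $A_\zeta$ according to the line $\Q\,v(1-t^a)$. By Lemma~\ref{lem:values}(b) there are exactly $r$ classes, and $B$ contains one element of each. Replacing every $b_j$ by any element of its class multiplies $h_j$ by a positive rational number. The new elements are linearly independent by (V1), so $v$ is adapted to the new frame as well. Condition (ii) selects exactly one of the frames so obtained, including the order of $B$. Condition (i) holds because $v\in\mathcal V$. Together with the uniqueness in Lemma~\ref{lem:existence}, this proves the claim.

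The numbers $\omega_a$, $a\in I$, are obtained from a basis of $\Gamma_0$ by a rational matrix of determinant $D$. Comparing covolumes and using Lemma~\ref{lem:existence}, we get
\[
\Bigl[\Gamma_v:\bigoplus_{a\in I}\Z\omega_a\Bigr]=[\Gamma_v:\Gamma_0]\cdot|D|=q([\Lambda_B:\Z B])\cdot|D|.
\]
So the weight is a positive integer. If $\dim Y_A=2d$, the theorem follows from Lemma~\ref{lem:degree}. If $\dim Y_A<2d$, then $\mathcal V$ is empty by (V1), and both sides are zero.
\end{proof}

\begin{rem}\label{rem:simplices}
Let $B=\emptyset$ and $\eta=\xi+w$. Then $\xi+\nu_{w,h}=\min\{\xi,\eta\}$ on $A$. A linear function can agree with $\omega$ only on a linearly independent subset of $A$. So condition (i) says that $\xi,\eta\geq\omega$, with equality on two disjoint sets $\sigma,\sigma'$ of $d$ elements. These sets are maximal simplices of the triangulation given by the upper faces of the convex hull of the points $(a,\omega_a)$. The weight is $|\det\sigma|\cdot|\det\sigma'|$.
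\end{rem}

\begin{ex}
Let $A=\{a_0,a_1,a_3,a_4\}$ with $a_i=(1,i)\in\Z^2$. Then $X_A\subset\PP^3$ is a smooth rational quartic, which has three apparent double points when $p=0$. We order $A$ so that $a_0<a_4<a_1<a_3$.

Let $p=0$, and let $\omega$ be strictly concave as a function of $i$. The segments $\{a_0,a_1\}$ and $\{a_3,a_4\}$ give two cells of weight $1$. The remaining cell has $B=(a_1,a_3)$ and $\zeta(a_0)=\zeta(a_4)=-1$. Here $\xi$ agrees with $\omega$ on $a_0$ and $a_4$, and the weight is $|\det(a_0,a_4)|=4$. The total is $6$.

If instead $\omega$ is strictly convex, there are no disjoint simplices. We take $B=(a_0,a_4)$. Each of the three nontrivial characters of $\Z^2/\Z B\cong\Z/4\Z$ gives a cell of weight $|\det(a_1,a_3)|=2$. For $p=2$, these three cells are replaced by a single one. Its character is trivial, $\nu_{w,h}$ equals $\min\{h_1,h_2\}/4$ on $a_1$ and $a_3$, and its weight is $4\cdot2\cdot\frac34=6$.
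\end{ex}

\section{Secant defects}\label{sec:defect}

\subsection{Exactness of the tropical bound}

We first note how the minors control the frames. Given a frame $(B,\zeta)$, extend $B$ to a basis $\widetilde B\subset A$ of $M_\Q$. The group $\Lambda_B/\Z B$ embeds in $M/\Z\widetilde B$, and Cramer's rule computes the $c_j(a)$. Hence:
\begin{equation}\label{eq:minors}
\begin{gathered}
\text{$[\Lambda_B:\Z B]$ divides a minor of $A$, and}\\
\text{each nonzero $c_j(a)$ is a quotient of two minors of $A$.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:unimodular}]
Under either hypothesis, \eqref{eq:minors} shows that every frame has $\zeta=1$ and that $q(c_j(a))=|c_j(a)|$ whenever $c_j(a)\neq0$. We prove that a nonempty $B$ can be shortened without lowering the rank.

Let $w$ be a cut for $B=(b_1,\dots,b_r)$ with $r\geq1$. Write $\mathbf 1_{w<0}\in\Q^A$ for the indicator function of $\{a\mid w(a)<0\}$, and $\rho_j\in\Q^A$ for the $\varepsilon_j$-coordinate of $\rho$. Let $V\subset\Q^A$ be the span of
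\[
\xi|_A\quad(\xi\in\Hom(M,\Q)),\qquad
\eta\cdot\mathbf 1_{w<0}\quad(\eta\in\Hom(M/\Lambda_B,\Q)),\qquad
\rho_1,\dots,\rho_{r-1}.
\]
Computing the rank by columns, we have $\rk(B,1,w)=\dim(V+\Q\rho_r)$.

Put $B'=(b_1,\dots,b_{r-1})$, and choose $\lambda\in\Hom(M,\Q)$ which vanishes on $B'$ and has $\lambda(b_r)=1$. For small $\epsilon>0$, both $w_\pm=w\pm\epsilon\lambda$ are cuts for $B'$. Their signs differ from those of $w$ only on $A\cap\Lambda_B$, where every $\eta$ as above vanishes. The functions $\rho_1,\dots,\rho_{r-1}$ are the same for $B'$ as for $B$. Therefore
\[
\rk(B',1,w_\pm)=\dim(V+\Q u_\pm),\qquad u_\pm:=\lambda\cdot\mathbf 1_{w_\pm<0}.
\]
The difference $u_--u_+$ vanishes outside $\Lambda_B$, and it equals $|\lambda(a)|=|c_r(a)|$ at $a\in A\cap\Lambda_B$. In other words,
\[
\rho_r=u_--u_+.
\]
If $\rho_r\notin V$, then one of $u_\pm$ is not in $V$. So in any case one of the two ranks $\rk(B',1,w_\pm)$ is at least $\rk(B,1,w)$.

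By induction on $r$, the maximum in Theorem~\ref{thm:main}(1) is attained with $B=\emptyset$. In that case $(a,\rho(a))$ is $(a,0)$ for $w(a)>0$ and $(a,a)$ for $w(a)<0$. These two kinds of vectors lie in complementary subspaces, so the rank is the sum of ranks in \eqref{eq:draisma}.
\end{proof}

\begin{rem}\label{rem:bernstein}
Let $A$ be the set of vectors $e_i+e'_j$, where $ij$ runs over the edges of a bipartite graph. It is unimodular in the lattice it generates. We have $Y_A=\kk^A$ exactly when the corresponding entries of a general matrix of rank two are algebraically independent. A function $w(e_i+e_j')=\alpha_i-\beta_j$ without zeros on $A$ orients each edge towards its larger end, and the orientations so obtained are the acyclic ones. By Corollary~\ref{cor:unimodular}, the entries are independent if and only if, for some acyclic orientation, the edges pointing from rows to columns form a forest and so do the other edges. This is the criterion of \cite{Ber}.
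\end{rem}

\subsection{An arithmetic criterion}

At the opposite extreme, the frames with $r=d$ give a test which does not involve the convex position of the points.

\begin{cor}
Suppose that $A$ contains two bases $B,B'$ of $M_\Q$. For $a\in B'$, let $m_a$ be the order of $a$ in $M/\Z B$. If
\[
\sum_{a\in B'}\frac{q(m_a)}{m_a}\leq1,
\]
then $\delta(X_A)=0$.
\end{cor}

\begin{proof}
In the finite group $\Hom(M/\Z B,\kk^\times)$, the characters trivial on $a$ form a subgroup of index $m_a/q(m_a)$. These $d\geq2$ subgroups all contain the identity, so by the hypothesis they do not cover the group. Hence there is a frame $(B,\zeta)$ with $\zeta(a)\neq1$ for all $a\in B'$. The vectors $(b_j,\varepsilon_j)$ and $(a,0)$, $a\in B'$, are linearly independent, and so $\rk(B,\zeta,0)=2d$.
\end{proof}

\section{Prescribed defects in positive characteristic}\label{sec:char}

The building block for Theorem~\ref{thm:char} is a toric threefold in $\PP^7$. For an integer $m\geq2$, let $A_m$ be the set of exponents of the eight monomials
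\[
z_{ij}=\lambda\,u_i^mu_j^m\quad(ij=11,12,22,13,23),\qquad z_j=\kappa\,u_j\quad(j=1,2,3)
\]
in the variables $\lambda,\kappa,u_1,u_2,u_3$. It generates a lattice of rank $4$, and the total degree in $\lambda,\kappa$ equals $1$ on $A_m$.

\begin{prop}\label{prop:block}
We have $\delta_p(A_m)=1$ if $m$ is a power of $p$, and $\delta_p(A_m)=0$ otherwise.
\end{prop}

\begin{proof}
Put $z_{21}=z_{12}$, and consider the fiber of $Y_{A_m}$ over a general point $(z_{ij})\in\kk^5$. This point extends uniquely to a symmetric $3\times3$ matrix $S$ of rank two. The rows of $S$ span a plane $W=\{\sum\gamma_js_j=0\}\subset\kk^3$ with all $\gamma_j\neq0$.

Let $s\in W$ be general. The upper left $2\times2$ minor of $S-\lambda\,s\otimes s$ is a nonconstant affine function of $\lambda$. Since $W$ projects isomorphically onto the first two coordinates, the matrix has rank one at the zero of this function. Hence
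\[
S=\lambda\,s\otimes s+\lambda's'\otimes s'
\]
for some $s'\in W$ independent of $s$. Choose $u,u'\in\kk^3$ with $u_j^m=s_j$ and $(u'_j)^m=s'_j$. They are independent, and the fiber contains the plane $\kk u+\kk u'$. This shows that $\dim Y_{A_m}\geq7$.

The point $[u]$ can be any general point of the plane curve $\sum\gamma_ju_j^m=0$. With its reduced structure, this curve is smooth of degree $m/q(m)$. If $m$ is not a power of $p$, it is not contained in finitely many lines. Then the fiber contains infinitely many planes, so it is $\kk^3$, and $\dim Y_{A_m}=8$.

If $m$ is a power of $p$, then taking $m$-th powers is additive. The matrix
\[
\begin{bmatrix}
z_{11}&z_{12}&z_{13}\\
z_{21}&z_{22}&z_{23}\\
z_1^m&z_2^m&z_3^m
\end{bmatrix}
\]
has rank at most one on the cone over $X_{A_m}$, and hence at most two on $Y_{A_m}$. Its determinant is a nonzero polynomial, so $\dim Y_{A_m}=7$.
\end{proof}

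\begin{proof}[Proof of Theorem~\ref{thm:char}]
The $f_a$ have integer coefficients. If some of them are algebraically dependent in characteristic zero, they satisfy a relation with coprime integer coefficients, and this relation stays nontrivial modulo $p$. Hence $\delta_p(A)\geq\delta_0(A)$.

The vectors \eqref{eq:rho} depend on $\zeta$ only through its kernel. The possible kernels are the subgroups of $\Lambda_B$ containing $B$ with cyclic quotient, where the order of the quotient must be prime to $p$ if $p>0$. Suppose that the prime $p$ divides no minor. By \eqref{eq:minors}, the last restriction is empty, and $q(c_j(a))=1$ for all nonzero $c_j(a)$. So Theorem~\ref{thm:main}(1) gives the same number in characteristics $p$ and $0$.

For the converse, take two configurations $A\subset M$ and $A'\subset M'$, and form their disjoint union in $M\oplus M'$. By \eqref{eq:phi}, we have $Y_{A\sqcup A'}=Y_A\times Y_{A'}$. Since $\delta_p(A)=2\rk M-\dim Y_A$, it follows that
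\[
\delta_p(A\sqcup A')=\delta_p(A)+\delta_p(A').
\]
Take one copy of $A_6$ and, for each prime $\ell$, take $g_\ell$ copies of $A_\ell$. By Proposition~\ref{prop:block}, their disjoint union has the required defects.
\end{proof}

\begin{rem}
The maximum in \eqref{eq:draisma} is also additive under disjoint unions. For the union of $k$ copies of Example~\ref{ex:intro}, the bound \eqref{eq:draisma} therefore falls short of the true dimension by $k$, in every characteristic.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ber} D.~I.~Bernstein, \emph{Completion of tree metrics and rank 2 matrices}, Linear Algebra Appl. \textbf{533} (2017), 1--13.

\bibitem{BG} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem{CLY} M.~Cai, K.~Lee and J.~Yu, \emph{The tropical variety of symmetric rank 2 matrices}, arXiv:2404.08121.

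\bibitem{CS} D.~Cox and J.~Sidman, \emph{Secant varieties of toric varieties}, J. Pure Appl. Algebra \textbf{209} (2007), 651--669.

\bibitem{CL} M.~A.~Cueto and S.~Lin, \emph{Tropical secant graphs of monomial curves}, Beitr. Algebra Geom. \textbf{54} (2013), 383--418.

\bibitem{DP} C.~De~Concini and C.~Procesi, \emph{On the geometry of toric arrangements}, Transform. Groups \textbf{10} (2005), 387--422.

\bibitem{Dev} M.~Develin, \emph{Tropical secant varieties of linear spaces}, Discrete Comput. Geom. \textbf{35} (2006), 117--129.

\bibitem{DFS} A.~Dickenstein, E.~M.~Feichtner and B.~Sturmfels, \emph{Tropical discriminants}, J. Amer. Math. Soc. \textbf{20} (2007), 1111--1133.

\bibitem{Dra} J.~Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212} (2008), 349--363.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

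\bibitem{Kuh} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{LMR} A.~Laface, A.~Massarenti and R.~Rischter, \emph{On secant defectiveness and identifiability of Segre--Veronese varieties}, arXiv:2006.02395.

\bibitem{Mil} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem{MST} F.~Mohammadi, J.~Sidman and L.~Theran, \emph{Terracini matroids: algebraic matroids of secants and embedded joins}, arXiv:2511.03389.

\bibitem{Pos} E.~Postinghel, \emph{Secant degree of toric surfaces and delightful planar toric degenerations}, arXiv:1012.2454.

\bibitem{Ran} K.~Ranestad, \emph{The degree of the secant variety and the join of monomial curves}, Collect. Math. \textbf{57} (2006), 27--41.

\bibitem{SS} B.~Sturmfels and S.~Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math. Q. \textbf{2} (2006), 867--891.

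\bibitem{ST} B.~Sturmfels and J.~Tevelev, \emph{Elimination theory for tropical varieties}, Math. Res. Lett. \textbf{15} (2008), 543--562.

\end{thebibliography}

\end{document}
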